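\documentclass[notitlepage,aps,prl,reprint]{revtex4-2}

\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\newcommand{\Veff}{V_\textrm{eff}}
\newcommand{\Vfix}{V_\textrm{fix}}
\newcommand{\Vad}{V_\textrm{ad}}

\begin{document}
\renewcommand{\tablename}{TABLE}
\title{Loss correction of Gottesman-Kitaev-Preskill states with adaptive homodyne detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon loss adds noise to a Gottesman-Kitaev-Preskill (GKP) state and shrinks its lattice. Teleportation-based error correction must normally either accept the shrinking or undo it with an amplifier, which doubles the added noise. Here, we show that feed-forward avoids this choice. We split the Bell measurement into a sequence of weaker measurements, each favouring the quadrature that is currently less certain. The circuit uses one GKP Bell pair, squeezed vacuum, beamsplitters and homodyne detectors. For small noise, we prove that its error exponent exceeds that of the standard circuit for every amplifier gain and every ratio of loss to squeezing, by a factor approaching $16/9$ for highly squeezed states. If the loss is below $5.46$ times the GKP damping parameter, the shrinking is removed entirely and the exponent is optimal among adaptive Gaussian Bell measurements. Otherwise it is at least $8/9$ of the optimum.
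\end{abstract}
\maketitle

\subsection{Introduction}
The Gottesman-Kitaev-Preskill (GKP) code \cite{gkp} stores a qubit in a lattice of peaks in the phase space of one mode. It is well suited to optics, since error correction amounts to teleporting the qubit through a GKP Bell pair, which takes only beamsplitters and homodyne detectors \cite{walshe}. The dominant noise in this setting is photon loss. A channel of transmissivity $\eta=1-\gamma$ broadens each peak and also contracts the lattice, so that it no longer matches the lattice of the Bell pair.

The usual remedy is an amplifier of gain $1/\eta$, which turns loss into random displacements at the price of twice the added noise \cite{albert,noh}. Hastrup and Andersen \cite{hastrup} compared the two options numerically. They found that the amplifier is harmful unless the squeezing is well above 15 dB, whereas at higher squeezing the unamplified circuit deteriorates. Later works described the logical channel analytically \cite{shaw,harris} and optimized the classical processing of the homodyne outcomes \cite{chatterjee}. In all of them the measurement is fixed in advance. The contraction can be undone without extra noise if only one quadrature is read out \cite{hillmann,yan}, or if the loss is shared evenly between the input and the Bell pair \cite{fukui}. Neither applies when a qubit has already suffered the loss and both of its quadratures must be corrected.

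Recently, Zheng et al.\ \cite{zheng} showed that the code itself can do much better. For ideal states and small loss, recovery by the transpose channel has four times the error exponent of the amplifier strategy. That recovery is defined abstractly, however, and it has not been clear whether any of the gap can be closed with linear optics and homodyne detection.

In this work we give such a circuit, which needs no amplifier and no additional GKP states. We prove that its error exponent is larger than that of every fixed Gaussian Bell measurement, amplified or not, and that it is optimal or nearly optimal among adaptive ones. This extends the conclusion of Ref.\ \cite{hastrup}, that amplification should be avoided, to arbitrarily high squeezing. The idea of measuring a field in slices with feed-forward comes from adaptive optical receivers \cite{dolinar,wiseman,bargatin}. In statistics, adaptivity is known to improve error exponents \cite{nitinawarat}, and our decision rule and its analysis follow ideas used for thresholding bandits \cite{locatelli,tao}.

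\subsection{Preliminaries}
We set $[\hat q,\hat p]=i$ and use the finite-energy square GKP states
\begin{equation}
\ket{j_L^\epsilon}=e^{-\epsilon\hat n}\ket{j_L},\qquad \ket{j_L}=\sum_{l\in\mathbb Z}\ket{(2l+j)\sqrt\pi}_q,
\end{equation}
with $j=0,1$. Their squeezing level is $-10\log_{10}(\tanh\epsilon)$ dB. The input qubit occupies mode 1, and a Bell pair with the same $\epsilon$ occupies modes 2 and 3. Mode 1 passes through an optional quantum-limited amplifier of gain $G=1+g$, followed by the loss. Modes 1 and 2 are then measured, and a Pauli correction is applied to mode 3. By the \emph{standard circuit} we mean that of Ref.\ \cite{hastrup}: a 50:50 beamsplitter, two homodyne detectors and the best decision rule.

The measurement has to identify one of four Bell states,
\begin{equation}
\ket{B_\kappa}=\tfrac{1}{\sqrt2}e^{-\epsilon(\hat n_1+\hat n_2)}\hat X^{\kappa_1}\hat Z^{\kappa_2}\big(\ket{0_L0_L}+\ket{1_L1_L}\big),
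\end{equation}
where $\kappa\in\{0,1\}^2$, $\hat X=e^{-i\sqrt\pi\hat p_1}$ and $\hat Z=e^{i\sqrt\pi\hat q_1}$. Let $\Pi_\kappa$ be the measurement operator for the answer $\kappa$, with the amplifier and loss included. The failure probability is
\begin{equation}
P=\frac{\sum_\kappa\bra{B_\kappa}(1-\Pi_\kappa)\ket{B_\kappa}}{\sum_\kappa\langle B_\kappa|B_\kappa\rangle}.\label{eq:P}
\end{equation}
The figure of merit of Ref.\ \cite{hastrup} is the logical channel fidelity $F_\mathcal{C}$, i.e.\ the fidelity of the output logical Bloch vector, averaged over outcomes and over the six Pauli eigenstates. We show in the Appendix that
\begin{equation}
1-F_\mathcal{C}=\tfrac23P\,\big[1+O(e^{-\pi/(4\tanh\epsilon)})\big].\label{eq:F}
\end{equation}

To compare circuits we define an effective variance by
\begin{equation}
P=e^{-\pi/(8\Veff)}.
\end{equation}
A Gaussian displacement of variance $\Veff$ would cause errors at the same exponential rate. The symbols $\simeq$, $\lesssim$ and $\gtrsim$ refer to the small-noise limit $\epsilon\to0$ with $\gamma/\epsilon>0$ fixed, and hold up to a factor $1+o(1)$.

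\subsection{Effects of loss on the Bell measurement}
Each Bell state is a superposition of displaced two-mode squeezed vacua (see the Appendix),
\begin{equation}
\ket{B_\kappa}=\sum_{\nu\in\kappa+2\mathbb Z^2}w_\nu\ket{\Gamma_\nu},\label{eq:decomp}
\end{equation}
with $w_\nu>0$ and $\ket{\Gamma_\nu}$ normalized. Define
\begin{subequations}
\begin{align}
\hat\Delta&=(\hat q_1-\hat q_2,\ \hat p_1+\hat p_2),\\
\hat\Sigma&=\tfrac12(\hat q_1+\hat q_2,\ \hat p_1-\hat p_2).
\end{align}
\end{subequations}
In the state $\ket{\Gamma_\nu}$ these four variables are uncorrelated. The components of $\hat\Delta$ have means $\sqrt\pi\sech(\epsilon)\,\nu_i$ and variance $\tanh\epsilon$. Those of $\hat\Sigma$ have mean zero and variance $\frac14\coth\epsilon$. The task is thus to find the parities of $\nu_1$ and $\nu_2$.

The amplifier and loss multiply the quadratures of mode 1 by $\sqrt\tau$ and add noise of variance $N/2$, where
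\begin{equation}
\tau=\eta G,\qquad N=\eta g+\gamma.
\end{equation}
We mark the resulting quadratures with a prime. A beamsplitter with amplitude ratio $t$, followed by two homodyne detectors, measures the commuting pair $\hat q_1'-t\hat q_2$ and $\hat p_1'+\hat p_2/t$. The first of these equals $\frac12(\sqrt\tau+t)\hat\Delta_q+(\sqrt\tau-t)\hat\Sigma_q$ plus noise. After rescaling it to have mean $\sqrt\pi\nu_1$, its variance is
\begin{equation}
V(t)=\cosh^2\!\epsilon\left[\tanh\epsilon+\frac{2N+(\sqrt\tau-t)^2\coth\epsilon}{(\sqrt\tau+t)^2}\right].\label{eq:V}
\end{equation}
The second has variance $V(1/t)$. The standard circuit has $t=1$, and for $g=O(\epsilon)$
\begin{equation}
V(1)\simeq\epsilon+\frac{\gamma+g}{2}+\frac{(\gamma-g)^2}{16\epsilon}.\label{eq:V1}
\end{equation}
The last term is the penalty for the lattice mismatch, and the amplifier removes it by adding noise.

Without an amplifier, the choice $t=\sqrt\eta$ removes the mismatch from $q$ but makes it worse in $p$. The two variances are then
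\begin{subequations}\label{eq:Vpm}
\begin{align}
V_+&=\cosh^2\!\epsilon\left[\tanh\epsilon+\frac{\gamma}{2\eta}\right]\simeq\epsilon+\frac\gamma2,\\
V_-&=\cosh^2\!\epsilon\left[\tanh\epsilon+\frac{2\eta\gamma+\gamma^2\coth\epsilon}{(1+\eta)^2}\right]\nonumber\\
&\simeq\epsilon+\frac\gamma2+\frac{\gamma^2}{4\epsilon}.
\end{align}
\end{subequations}
We say that this setting \emph{favours} $q$. The setting $t=1/\sqrt\eta$ favours $p$. A logical error requires an unusually large fluctuation, and such a fluctuation rarely occurs in both quadratures at once. We should therefore find out which quadrature is in doubt, and favour that one.

\subsection{Adaptive GKP error correction}
We set $G=1$ and divide the measurement into $K\geq2$ slices. To do so, we prepare $K-1$ auxiliary copies of the two-mode squeezed vacuum $\ket{\Gamma_0}$, which has the same squeezing level as the GKP states, and attenuate the first arm of each by $\eta$. Mode 1 is mixed with the first arms on a beamsplitter network described by a real orthogonal matrix, chosen to spread mode 1 evenly over the $K$ outputs. Mode 2 is mixed with the second arms on an identical network.

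For the input $\ket{\Gamma_\nu}$, all $K$ incoming pairs have the same covariance matrix. The $K$ outgoing pairs, which are our slices, are therefore independent and have this covariance too. Their means are those of the lossy input divided by $\sqrt K$.

The slices are measured one after another, each with one of the two settings above. After rescaling, slice $k$ gives two independent Gaussian outcomes $y_{i,k}$, $i=1,2$, with means $\nu_i$ and variances $1/(2j_{i,k})$. Here $j_{i,k}=J_+/K$ for the favoured quadrature and $j_{i,k}=J_-/K$ for the other, with $J_\pm=\pi/(2V_\pm)$. Summing over the slices measured so far, we keep track of
\begin{equation}
T_i=\sum_k j_{i,k},\qquad m_i=\frac1{T_i}\sum_k j_{i,k}\,y_{i,k},
\end{equation}
and of the margins
\begin{equation}
x_i=2T_i\dist\!\big(m_i,\mathbb Z+\tfrac12\big).\label{eq:margin}
\end{equation}
The margin is the log-likelihood ratio between the best and the second-best value of $\nu_i$.

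The first slice favours $q$ and the second favours $p$. \emph{Every later slice favours the quadrature with the smaller margin.} At the end we round $m_1$ and $m_2$ to the nearest integers, and report their parities as $\kappa$.

\subsection{Results}
Our main result is the following bound on the adaptive circuit. Let
\begin{equation}
s=\begin{cases}\frac12,&V_-\leq3V_+,\\[3pt] \dfrac{2(V_--V_+)}{3V_--V_+},&V_->3V_+,\end{cases}\label{eq:s}
\end{equation}
and $W=s(1-s)J_+$. Then, for all $\epsilon>0$, $0<\eta\leq1$ and $K\geq2$,
\begin{equation}
P\leq130\,K^2\,e^{-(1-1/K)W}.\label{eq:main}
\end{equation}
For $W>1$, the choice $K=\lceil W\rceil$ gives $P\leq354(W+1)^2e^{-W}$. Hence $\Veff\lesssim\Vad$, where
\begin{equation}
\Vad=\frac{\epsilon+\gamma/2}{4s(1-s)},\quad s\simeq\max\Big\{\frac12,\frac{2\gamma^2}{3\gamma^2+4\gamma\epsilon+8\epsilon^2}\Big\}.\label{eq:Vad}
\end{equation}
In particular, $\Vad\simeq\epsilon+\gamma/2$ whenever
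\begin{equation}
\gamma\leq(2+2\sqrt3)\,\epsilon\approx5.46\,\epsilon,\label{eq:range}
\end{equation}
which corresponds to losses of up to about $17\%$ at 15 dB. In this range neither the mismatch nor the amplifier noise of Eq.\ \eqref{eq:V1} appears. Outside it $s<2/3$, so $\Vad$ exceeds $\epsilon+\gamma/2$ by a factor of at most $9/8$.

We next bound what other circuits can do. A \emph{Gaussian measurement} of modes 1 and 2 is any finite sequence of Gaussian auxiliary states, Gaussian unitaries and homodyne detections, where each step may depend on earlier outcomes. A Bell measurement should not reveal the value of either qubit, and so should not resolve $\hat\Sigma$ as finely as the width of a peak. We therefore call a Gaussian measurement \emph{Bell-type} if, for a single peak of the input Wigner function, its Fisher information on shifts of $\hat\Sigma$ is $o(1/\epsilon)$ uniformly over all sequences of settings. This condition is mild. The information is only $O(\epsilon)$ for our circuit, and also for the standard circuit with $g=O(\epsilon)$.

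For $\eta\geq1/2$, any gain $G\geq1$ and any decision rule, we prove three lower bounds.

(i) Every Gaussian measurement obeys
\begin{equation}
P\geq\frac{1-\sqrt{\tanh\epsilon}}{2}\,e^{-\xi-\sqrt{2\xi}},\quad \xi=\frac{\pi/4}{\tanh\epsilon+N/\tau},\label{eq:i}
\end{equation}
where $N/\tau=1-(2\eta-1)/(\eta G)\geq\gamma/\eta$.

(ii) Every Bell-type measurement obeys $\Veff\gtrsim\epsilon+\gamma/2$.

(iii) Every Bell-type measurement without feed-forward obeys $\Veff\gtrsim\Vfix$, where
\begin{equation}
\Vfix=\begin{cases}\epsilon+\dfrac\gamma2+\dfrac{\gamma^2}{16\epsilon},&\gamma\leq4\epsilon,\\[5pt] \gamma,&\gamma\geq4\epsilon.\end{cases}\label{eq:Vfix}
\end{equation}

We also show that the standard circuit has $\Veff\simeq V(1)$ for $g=O(\epsilon)$. By (i), larger gains give $\Veff\gg\epsilon$. Its best gain is therefore $g=\max(0,\gamma-4\epsilon)$, at which it attains $\Vfix$. The two strategies of Ref.\ \cite{hastrup}, $g=0$ and $g\simeq\gamma$, cross at $\gamma=8\epsilon$. For $10\%$ loss this is 19 dB, in line with their numerical findings.

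\begin{table}[t]
\caption{Effective variance $\Veff/\epsilon$ in the small-noise limit, from Eqs.\ \eqref{eq:V1}, \eqref{eq:Vfix} and \eqref{eq:Vad} and bound (ii). Smaller is better. The adaptive entries are upper bounds.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\gamma/\epsilon$&2&4&8&16&32\\ \hline
Standard, $G=1$&2.25&4&9&25&81\\
Standard, $G=1/\eta$&3&5&9&17&33\\
Best fixed measurement&2.25&4&8&16&32\\
Adaptive circuit&2&3&5.06&9.46&18.42\\
Lower bound (ii)&2&3&5&9&17
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} compares these results. We have $\Vad<\Vfix$ for every $\gamma/\epsilon>0$. This is immediate for $\gamma\leq4\epsilon$, and for $\gamma>4\epsilon$ it follows from $\Vad\leq\frac98(\epsilon+\gamma/2)<\frac{27}{32}\gamma$. The ratio $\Vfix/\Vad$ is $4/3$ at $\gamma=4\epsilon$ and tends to $16/9$ as $\gamma/\epsilon\to\infty$. By (ii), our exponent is optimal among Bell-type measurements throughout the range \eqref{eq:range}, and at least $8/9$ of the optimum beyond it.

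Finally, Eqs.\ \eqref{eq:main} and \eqref{eq:i} allow us to take $\epsilon\to0$ at fixed loss. The exponents then become
\begin{equation}
W=\frac{2\pi}{9}\frac{\eta}{1-\eta},\qquad \xi\leq\frac\pi4\frac{\eta}{1-\eta},
\end{equation}
to be compared with $\frac\pi8\frac1{1-\eta}$ for pre-amplification. Even $K=3$, which involves a single feed-forward decision, has the larger exponent for $\eta>27/32$. The transpose channel has exponent $\frac\pi2\frac{\eta}{1-\eta}$ \cite{zheng}. Our circuit does not reach this value, and Eq.\ \eqref{eq:i} shows that no Gaussian measurement with one Bell pair can exceed half of it.

\subsection{Conclusion}
We have shown that the choice between lattice mismatch and amplifier noise arises only when the Bell measurement is fixed in advance. With feed-forward, a passive circuit supplied with squeezed vacuum has a larger error exponent than the standard circuit at any gain. Over a wide range it achieves the noise $\epsilon+\gamma/2$ that one would get by sharing the loss evenly with the Bell pair \cite{fukui}, and no Bell-type Gaussian measurement does better.

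Our comparisons concern exponents. The prefactor in Eq.\ \eqref{eq:main} is not optimized, and it is too large to certify an advantage at 10--15 dB, where a numerical study would be needed. We have also neglected detector inefficiency and the loss incurred while slices wait to be measured. The exact optimum outside the range \eqref{eq:range} remains open.

\begin{widetext}
\section{Appendix}
In this Appendix we derive Eqs.\ \eqref{eq:F} and \eqref{eq:decomp}, then the upper bound \eqref{eq:main}, and finally the lower bounds. We write $\sigma_k^\epsilon$, $k=0,\dots,3$, for the identity and Pauli operators built from $\ket{0_L^\epsilon}$ and $\ket{1_L^\epsilon}$, so that, e.g., $\sigma_3^\epsilon=\ket{0_L^\epsilon}\bra{0_L^\epsilon}-\ket{1_L^\epsilon}\bra{1_L^\epsilon}$.

We use the following known form of their Wigner functions \cite{bourassa,hastrup}. Let $c_x=e^{-\pi x^2\tanh\epsilon}$. Up to a common constant, the Wigner functions are sums of normalized Gaussian peaks of variance $\frac12\tanh\epsilon$ in each quadrature, labelled by $n,l\in\mathbb Z$:
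\begin{equation}
\sigma_0^\epsilon:\ \textrm{weight } c_nc_l \textrm{ at } \sqrt\pi\sech(\epsilon)\,(n,l),\qquad
\sigma_3^\epsilon:\ \textrm{weight } (-1)^nc_nc_{l+1/2} \textrm{ at } \sqrt\pi\sech(\epsilon)\,(n,l+\tfrac12).\label{eq:peaks}
\end{equation}
The Wigner function of $\sigma_1^\epsilon$ is that of $\sigma_3^\epsilon$ with $q$ and $p$ exchanged, and $\Tr\sigma_2^\epsilon=0$. With $\vartheta=\sum_nc_n$ and $\delta=e^{-\pi/(4\tanh\epsilon)}$, Poisson summation gives
\begin{equation}
\vartheta\geq(\tanh\epsilon)^{-1/2},\qquad \sum_lc_{l+1/2}\leq\vartheta,\qquad \sum_n(-1)^nc_n=O(\delta)\,\vartheta.\label{eq:poisson}
\end{equation}

\subsection{Channel fidelity and Gaussian components}
By Eq.\ \eqref{eq:poisson}, $\Tr\sigma_1^\epsilon=\Tr\sigma_3^\epsilon=O(\delta)\Tr\sigma_0^\epsilon$. The encoding $\ket j\mapsto\ket{j_L^\epsilon}$ therefore multiplies the squared norm of every qubit state by $\frac12\Tr(\sigma_0^\epsilon)[1+O(\delta)]$. Up to such factors, we can compute normalizations and outcome probabilities from the underlying qubit states.

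Let $U_\kappa=X^{\kappa_1}Z^{\kappa_2}$ be the qubit Pauli operators and $\ket{\Phi_\kappa}$ the corresponding qubit Bell states. The identity $\ket\psi_1\ket{\Phi_0}_{23}=\frac12\sum_\kappa\ket{\Phi_\kappa}_{12}U_\kappa^\dagger\ket\psi_3$ shows that the corrected logical map is
\begin{equation}
\rho\mapsto\frac{1}{\sum_\kappa\langle B_\kappa|B_\kappa\rangle}\sum_{\omega,\kappa,\kappa'}\bra{B_{\kappa'}}\Pi_\omega\ket{B_\kappa}\,U_\omega U_\kappa^\dagger\,\rho\,U_{\kappa'}U_\omega^\dagger.
\end{equation}
A Kraus operator $\sum_kz_k\sigma_k$ takes a Pauli eigenstate to the orthogonal state with weight $\frac23(|z_1|^2+|z_2|^2+|z_3|^2)$, on average over the six eigenstates. Summed over Kraus operators, these weights collect exactly the terms with $\kappa=\kappa'\neq\omega$, which add up to $P$. This proves Eq.\ \eqref{eq:F}.

For Eq.\ \eqref{eq:decomp}, let $\ket{\textrm{EPR}}=\int dq\,\ket q\ket q=e^{\hat a_1^\dagger\hat a_2^\dagger}\ket{00}$. Poisson summation over $\nu_2$ gives
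\begin{equation}
\sum_{\nu\in\kappa+2\mathbb Z^2}\hat X^{\nu_1}\hat Z^{\nu_2}\ket{\textrm{EPR}}=\sqrt\pi\,\hat X^{\kappa_1}\hat Z^{\kappa_2}\big(\ket{0_L0_L}+\ket{1_L1_L}\big).
\end{equation}
Up to a phase, $\hat X^{\nu_1}\hat Z^{\nu_2}$ is the displacement $\hat D_1(\alpha)$ with $\alpha=\sqrt{\pi/2}\,(\nu_1+i\nu_2)$, and
\begin{equation}
e^{-\epsilon(\hat n_1+\hat n_2)}\hat D_1(\alpha)\ket{\textrm{EPR}}=e^{-|\alpha|^2/2}\exp\!\big[e^{-\epsilon}(\alpha\hat a_1^\dagger-\alpha^*\hat a_2^\dagger)+e^{-2\epsilon}\hat a_1^\dagger\hat a_2^\dagger\big]\ket{00}.
\end{equation}
This is an eigenstate of $\hat a_1-e^{-2\epsilon}\hat a_2^\dagger$ and $\hat a_2-e^{-2\epsilon}\hat a_1^\dagger$, with eigenvalues $e^{-\epsilon}\alpha$ and $-e^{-\epsilon}\alpha^*$. It is thus a two-mode squeezed vacuum with $\Var\hat\Delta_q=\Var\hat\Delta_p=\tanh\epsilon$, displaced to $\langle\hat a_1\rangle=-\langle\hat a_2\rangle^*=\alpha/(2\cosh\epsilon)$. These are the moments stated in the main text. Its squared norm is proportional to $e^{-|\alpha|^2\tanh\epsilon}$, so the sum in Eq.\ \eqref{eq:decomp} converges absolutely.

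\subsection{Error probability of the adaptive circuit}
We first bound the probability $p$ that rounding does not return $\nu$ when the input is a single component $\ket{\Gamma_\nu}$. The margins depend on $m_i$ only modulo one, so $p$ does not depend on $\nu$, and we take $\nu=0$. For real $a$, define
\begin{equation}
L_i(a)=e^{T_i(2am_i-a^2)},\qquad u=T_1(1-2m_1),\qquad\textrm{so that}\qquad e^{-au}=L_1(a)\,e^{-a(1-a)T_1}.\label{eq:L}
\end{equation}
Here $L_i(a)$ is the likelihood ratio between the means $a$ and $0$ for the outcomes of quadrature $i$. Each setting is determined by earlier outcomes, so $L_1(a)L_2(b)$ is a martingale with unit mean for all real $a$ and $b$.

A failure implies one of the four events $\pm m_i\geq\frac12$ after the last slice. We treat $m_1\geq\frac12$, i.e.\ a final value $u\leq0$. The other three are handled in the same way. Let $k$ be the last slice that favours the other quadrature. Such a slice exists because of the first two settings.

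If $k\leq2$, then the final $T_1$ is at least $(1-1/K)J_+$. Equation \eqref{eq:L} with $a=\frac12$ bounds the probability of this case by $e^{-(1-1/K)J_+/4}\leq e^{-(1-1/K)W}$.

Now fix $k\geq3$, and let $u$, $x_i$, $m_i$, $T_i$ and $L_i$ denote the values after slice $k-1$. Slice $k$ was chosen by the margin rule, so Eq.\ \eqref{eq:margin} gives
\begin{equation}
T_2(1-2|m_2|)\leq x_2\leq x_1\leq|u|.\label{eq:order}
\end{equation}
The remaining slices increase $T_1$ by at least $T'=(K-k)J_+/K$. By Eq.\ \eqref{eq:L} and the martingale property, the conditional probability that they do so and end with a final value $u\leq0$ is at most $e^{-bu-b(1-b)T'}$, for any $b\in[0,1]$. We choose $b=s$ if $u\geq0$, and $b=1-s$ if $u<0$. With $a=s/2$, the indicator of the event $x_2\leq|u|$ is at most $e^{a(|u|-x_2)}$. The product of these two bounds is at most
\begin{equation}
e^{-s(1-s)T'}\big[e^{-au}+e^{-(1-a)u}\big]e^{-ax_2}
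\leq e^{-s(1-s)T'-a(1-a)(T_1+T_2)}\big[L_1(a)+L_1(1-a)\big]\big[L_2(a)+L_2(-a)\big],\label{eq:key}
\end{equation}
where we used Eq.\ \eqref{eq:L} and the first inequality of Eq.\ \eqref{eq:order}.

The sum $T_1+T_2=(k-1)(J_++J_-)/K$ does not depend on the outcomes. Moreover,
\begin{equation}
a(1-a)(J_++J_-)\geq s(1-s)J_+=W\quad\Longleftrightarrow\quad s(3J_+-J_-)\geq2(J_+-J_-),
\end{equation}
and the latter holds by Eq.\ \eqref{eq:s}. The mean of Eq.\ \eqref{eq:key} is therefore at most $4e^{-W(K-k)/K-W(k-1)/K}=4e^{-(1-1/K)W}$. Summing over $k$ and over the four events,
\begin{equation}
p\leq4\,[1+4(K-2)]\,e^{-(1-1/K)W}\leq\bar p\equiv16K\,e^{-(1-1/K)W}.
\end{equation}

It remains to account for interference between the components in Eq.\ \eqref{eq:decomp}. We may assume $J_+\geq4$, since otherwise Eq.\ \eqref{eq:main} is trivial. Let $p_\nu(y)$ be the density of the full record $y$ for the input $\ket{\Gamma_\nu}$. Take $\nu\in\kappa+2\mathbb Z^2$ and $\nu'=\nu+2\boldsymbol n$ with $\boldsymbol n\in\mathbb Z^2$. The Cauchy-Schwarz inequality gives
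\begin{equation}
\big|\bra{\Gamma_\nu}(1-\Pi_\kappa)\ket{\Gamma_{\nu'}}\big|\leq\int_{\textrm{answer}\neq\kappa}dy\,\sqrt{p_\nu(y)p_{\nu'}(y)}\leq\min\big\{\bar p,\ e^{-J_+|\boldsymbol n|^2/K}\big\}.\label{eq:cross}
\end{equation}
The second entry follows from $\sqrt{p_\nu p_{\nu'}}=p_{\nu+\boldsymbol n}\,e^{-T_1n_1^2-T_2n_2^2}$, since the first two slices ensure $T_i\geq J_+/K$.

We bound the minimum by the geometric mean with weights $1-4/J_+$ and $4/J_+$. As $\bar p\geq e^{-J_+/4}$, this is at most $\bar p\,e^{1-4|\boldsymbol n|^2/K}$. For $K\geq2$ we have $\sum_{\boldsymbol n}e^{-4|\boldsymbol n|^2/K}\leq(1+\sqrt{\pi K}/2)^2\leq2.54K$. Using $w_\nu w_{\nu'}\leq(w_\nu^2+w_{\nu'}^2)/2$, the numerator of Eq.\ \eqref{eq:P} is at most $2.54\,eK\bar p\sum_\nu w_\nu^2$.

For the denominator, we apply the Cauchy-Schwarz inequality to a single undivided measurement that favours either $q$ or $p$. This gives $|\langle\Gamma_\nu|\Gamma_{\nu'}\rangle|\leq e^{-J_+\max(n_1^2,n_2^2)}$, and hence
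\begin{equation}
\sum_\kappa\langle B_\kappa|B_\kappa\rangle\geq\Big(1-\sum_{l\geq1}8l\,e^{-4l^2}\Big)\sum_\nu w_\nu^2\geq0.853\sum_\nu w_\nu^2.
\end{equation}
Since $16\times2.54\,e/0.853<130$, Eq.\ \eqref{eq:main} follows.

The same treatment of the interference applies to the standard circuit with rounding, for which $T_1=T_2=\pi/[2V(1)]$ and $p\leq4e^{-T_1/4}$. It gives $\Veff\lesssim V(1)$.

\subsection{Lower bounds for adaptive measurements}
Gaussian measurements act on Wigner functions as classical stochastic maps, also in the presence of feed-forward \cite{mari}. Each two-mode peak, centred at $\mu$ in the input coordinates $(q_1,p_1,q_2,p_2)$, thus yields a probability density $f_\mu(y)$ for the record. We have
\begin{equation}
\sum_\kappa\ket{B_\kappa}\bra{B_\kappa}=\sigma_0^\epsilon\otimes\sigma_0^\epsilon,\qquad \sum_\kappa(-1)^{\kappa_1}\ket{B_\kappa}\bra{B_\kappa}=\sigma_3^\epsilon\otimes\sigma_3^\epsilon.
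\end{equation}
Let $f_+$ and $f_-$ be the sums of $f_\mu$ over the positive and negative peaks of $\sigma_3^\epsilon\otimes\sigma_3^\epsilon$, weighted by the absolute values of their weights in Eq.\ \eqref{eq:peaks}. Put $\mathcal N=\int(f_++f_-)$ and $\mathcal O=\int\min(f_+,f_-)$. Then $2\mathcal O\leq\mathcal N\leq\vartheta^4$ by Eq.\ \eqref{eq:poisson}. Counting only errors in $\kappa_1$, any decision rule has
\begin{equation}
P\geq\frac12\Big(1-\frac{\int|f_+-f_-|}{\vartheta^4}\Big)=\frac12\Big(1-\frac{\mathcal N}{\vartheta^4}\Big)+\frac{\mathcal N}{\vartheta^4}\,\frac{\mathcal O}{\mathcal N}\geq\frac{\mathcal O}{\mathcal N}.\label{eq:overlap}
\end{equation}
If we match positive and negative peaks in disjoint pairs, $\mathcal O$ is at least the sum of the overlaps of the pairs.

Given the earlier outcomes, each homodyne outcome is Gaussian, with a mean that is affine in $\mu$ and a variance that does not depend on $\mu$. Therefore
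\begin{equation}
\ln\frac{f_{\mu+d}(y)}{f_\mu(y)}=d^Th(y)-\tfrac12d^TM(y)\,d.
\end{equation}
Here $M(y)$ is the Fisher matrix of the fixed measurement obtained by freezing the settings used along $y$. Under $f_\mu$, the term $d^Th$ is a sum of martingale increments with total conditional variance $d^TMd$. If $d^TM(y)d\leq8\xi$ for all $y$, Jensen's inequality gives
\begin{equation}
\int\min\big(f_{\mu-d/2},f_{\mu+d/2}\big)=\mathbb E_\mu\Big[e^{-|d^Th|/2-d^TMd/8}\Big]\geq e^{-\xi-\sqrt{2\xi}}.\label{eq:pair}
\end{equation}

We pair each peak whose $q_1$ index is $2n$ with the peak of index $2n+1$, keeping the other three indices fixed. The smaller weights of the pairs make up a fraction $\sum_{n\geq1}c_n/\vartheta=(\vartheta-1)/(2\vartheta)\geq\frac12(1-\sqrt{\tanh\epsilon})$ of $\mathcal N$. Equations \eqref{eq:overlap} and \eqref{eq:pair} then give the inequality of Eq.\ \eqref{eq:i} for any $\xi\geq\frac\pi8\sup_yM_{11}(y)$.

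Referred to the input, a peak that has passed through the channel has covariance $S=\textrm{diag}(S_1,S_1,S_2,S_2)$, where $S_1=\frac12(\tanh\epsilon+N/\tau)$ and $S_2=\frac12\tanh\epsilon$. Processing cannot increase Fisher information, so $M(y)\leq S^{-1}$ and $M_{11}\leq1/S_1$. This proves (i), which is a GKP counterpart of the homodyne limit for binary coherent states \cite{takeoka}.

Unit shifts of $\hat\Sigma$ correspond to the vectors $e_q=(1,0,1,0)$ and $e_p=(0,1,0,-1)$. Let $\chi$ be the supremum over $y$ of $e_q^TMe_q$ and $e_p^TMe_p$. A measurement is Bell-type when $\chi=o(1/\epsilon)$. We write $(1,0,0,0)=(1-\theta,0,-\theta,0)+\theta e_q$ with $\theta=S_2/(S_1+S_2)$. The triangle inequality and $M\leq S^{-1}$ give
\begin{equation}
\sqrt{M_{11}}\leq(S_1+S_2)^{-1/2}+\sqrt\chi,\qquad S_1+S_2\geq\tanh\epsilon+\frac{\gamma}{2\eta},
\end{equation}
which proves (ii).

In our circuit, a shift by $e_q$ or $e_p$ changes one outcome of each slice, before rescaling, by at most $\gamma/\sqrt{\eta K}$. The loss adds independent noise of variance $\gamma/2$ to each of these outcomes, so $\chi\leq2\gamma/\eta$. In the standard circuit $\chi\leq(\sqrt\tau-1)^2/S_2$, which is $O(\epsilon)$ for $g=O(\epsilon)$. Both are thus Bell-type.

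\subsection{Lower bound for fixed measurements}
Without feed-forward, the record is Gaussian with mean $A\mu$ and covariance $C$, and $M=A^TC^{-1}A$. We now use a single pair of peaks, separated by $\sqrt\pi\sech(\epsilon)D$, where
\begin{equation}
D=D_0+z_1e_q+z_2e_p,\qquad D_0=(\tfrac12,0,-\tfrac12,0),\qquad z_1\in\mathbb Z+\tfrac12,\quad z_2\in\mathbb Z.
\end{equation}
The sum of the two $q$ indices changes by an odd number, so the peaks have opposite signs. We choose their indices within $O(1)$ of $\pm D/2$. For $|z|=O(1/\epsilon)$ their weights are then at least $e^{-\pi\epsilon|z|^2/2-O(1)}$, while $\mathcal N=O(\epsilon^{-2})$. Equations \eqref{eq:overlap} and \eqref{eq:pair} give
\begin{equation}
-\ln P\leq\frac\pi8\min_z\big[D^TMD+4\epsilon|z|^2\big]+o(1/\epsilon).
\end{equation}
The minimum is $O(1/\epsilon)$ because $M\leq S^{-1}$, so the minimizer indeed has $|z|=O(1/\epsilon)$. We may minimize over real $z$, since rounding changes $\sqrt{D^TMD}$ by at most $\sqrt\chi$. The result is
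\begin{equation}
\min_{z\in\mathbb R^2}\big[D^TMD+4\epsilon|z|^2\big]=D_0^TA^T\Big[C+\frac{A(e_qe_q^T+e_pe_p^T)A^T}{4\epsilon}\Big]^{-1}AD_0\equiv\frac1{V_1}.
\end{equation}
Thus $V_1$ is the least variance of a linear function $\hat\ell_1$ of the outcomes with unit response to $\hat\Delta_q$, when each component of $\hat\Sigma$ is given an extra variance $1/(4\epsilon)$. Repeating the argument for $\kappa_2$, with $\sigma_1^\epsilon\otimes\sigma_1^\epsilon$, defines $V_2$ and $\hat\ell_2$ for $\hat\Delta_p$. Hence
\begin{equation}
-\ln P\leq\frac{\pi}{8\max(V_1,V_2)}+o(1/\epsilon).
\end{equation}
For the standard circuit $V_1=V_2\simeq V(1)$, which together with the upper bound shows that $\Veff\simeq V(1)$.

For a general fixed measurement we use the fact that $\hat\ell_1$ and $\hat\ell_2$ commute, in the manner of Arthurs and Kelly \cite{arthurs}. Write $(\hat q_1',\hat p_1')/\sqrt\tau=(\hat q_1,\hat p_1)+\hat\zeta$. The channel noise $\hat\zeta$ has variance $N/(2\tau)$ in each component, and $[\hat\zeta_q,\hat\zeta_p]=i(1/\tau-1)$. Then
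\begin{equation}
\hat\ell_i=\boldsymbol u_i\cdot\hat\Delta+\boldsymbol v_i\cdot\hat\Sigma+(\boldsymbol u_i+\boldsymbol v_i/2)\cdot\hat\zeta+\hat R_i,\qquad \boldsymbol u_1=(1,\beta_1),\quad\boldsymbol u_2=(\beta_2,1),
\end{equation}
where $\hat R_i$ acts on the auxiliary modes.

We may assume $V_1,V_2=O(\epsilon)$, since otherwise there is nothing to prove. This forces $\boldsymbol u_i=O(1)$, $\boldsymbol v_i=O(\epsilon)$ and $g=O(\epsilon)$. Dropping terms of order $\epsilon^2$ from here on,
\begin{equation}
V_i=|\boldsymbol u_i|^2\Big(\epsilon+\frac{\gamma+g}2\Big)+\frac{|\boldsymbol v_i|^2}{4\epsilon}+\Var\hat R_i.\label{eq:Vi}
\end{equation}
The only nonzero commutators among $\hat\Delta$ and $\hat\Sigma$ are $[\hat\Delta_q,\hat\Sigma_p]=[\hat\Sigma_q,\hat\Delta_p]=i$. The uncertainty relation gives $|[\hat R_1,\hat R_2]|\leq\Var\hat R_1+\Var\hat R_2$. The condition $[\hat\ell_1,\hat\ell_2]=0$ therefore implies
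\begin{equation}
(\gamma-g)(1-\beta_1\beta_2)\leq|\boldsymbol u_1||\boldsymbol v_2|+|\boldsymbol u_2||\boldsymbol v_1|+\Var\hat R_1+\Var\hat R_2.
\end{equation}
We multiply this by $\lambda\in[0,1]$, combine it with Eq.\ \eqref{eq:Vi}, and use $|\boldsymbol v|^2/(4\epsilon)-\lambda|\boldsymbol u||\boldsymbol v|\geq-\lambda^2\epsilon|\boldsymbol u|^2$. This gives
\begin{align}
V_1+V_2&\geq(2+\beta_1^2+\beta_2^2)\Big[(1-\lambda^2)\epsilon+\frac{\gamma+g}2\Big]+\lambda(\gamma-g)(1-\beta_1\beta_2)\nonumber\\
&\geq2(1-\lambda^2)\epsilon+(1+\lambda)\gamma+(1-\lambda)g,
\end{align}
where the last step uses $\beta_1^2+\beta_2^2\geq2|\beta_1\beta_2|$. Choosing $\lambda=\min\{1,\gamma/(4\epsilon)\}$ yields $\max(V_1,V_2)\gtrsim\Vfix$, which proves (iii).
\end{widetext}

\end{document}
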